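# Landscape encodings that enrich every local minimum of the traveling salesman problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** An encoding helps optimization when a random code word is far more likely than a random configuration to be a low-energy state. For the traveling salesman problem, an exponential enrichment of the ground state has been observed numerically on random instances. Here we construct, for arbitrary distances between $n$ cities and for every $k$, an encoding by $O(n\log n/k+n\log\log n)$ bits that represents all local minima under exchanges of $k$ arcs. It is decoded in polynomial time. A unique ground state is thereby enriched by a factor $(n!)^{1-o(1)}$. For $k\le\log n/\log\log n$ the code length is optimal up to a constant factor, and the largest possible number of strict local minima is $(n!)^{\Theta(1/k)}$.

## I. Introduction

The performance of a search heuristic depends on how configurations are represented. An encoding is a map $\alpha:Y\to X$ from code words to configurations. It may be redundant, and it may depend on the energy function. Klemm, Mehta and Stadler [1] showed by simulation that suitable encodings enrich low-energy states in number partitioning, max-cut and the traveling salesman problem (TSP). On random instances, the enrichment of the ground state appeared to grow exponentially with system size. Their later theory of cover-encodings [2] gives conditions for the absence of local traps.

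How large can the enrichment be? Without a limit on computation the question is empty, because $\alpha$ could solve the problem. For maps computable in polynomial time it is the question of Paturi and Pudlák [3] on the best success probability of a polynomial-time algorithm. For Hamiltonian paths and tours, the best published bound known to us comes from listing every second city and inserting the others by solving an assignment problem [4, 5]. This takes about $\frac12 n\log n$ bits and enriches the ground state by $(n!)^{1/2+o(1)}$. The recent study [4] leaves open even whether every third city would suffice. Much shorter descriptions follow from reductions of the TSP to sparse graphs [6, 7], but these reductions take superpolynomial time, $2^{O(n/\log n)}$ in [6].

A related question is how many local minima a TSP landscape can have. Manthey and van Rhijn [8] bounded the expected number of 2-opt minima by $O(1.2098^n\sqrt{n!})$ for independent uniform distances and $n=2^j+1$ cities. We know of no corresponding bound for arbitrary distances and larger exchanges.

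Here we treat both questions with one encoding. Its guarantee holds for every instance, does not depend on the size of the distances, and extends from the ground state to all local minima. Earlier work has used $k$-opt moves to eliminate edges [9] and has related $k$-opt to graphs without short cycles [10]. We combine these ideas with the method of hypergraph containers [11, 12]. The proofs are in the Methods section.

## II. Results and Discussion

### A. Traveling salesman

Let $V$ be a set of $n\ge16$ cities with rational distances $d(u,v)$. Neither symmetry nor the triangle inequality is assumed. An *arc* $(u,v)$, $u\ne v$, has *tail* $u$ and *head* $v$. A *tour* is a directed cycle through all cities, regarded as a set of arcs, and its energy is its total length. The set $X$ consists of the $(n-1)!$ tours. Logarithms are to base 2.

To break ties, number the arcs. Compare sets of arcs first by total length and then by $\sum 2^{\text{number of the arc}}$, and write $F'\prec F$ for the resulting strict order. A tour $\pi$ is *$k$-optimal* if no tour $\pi'\prec\pi$ has $|\pi\setminus\pi'|\le k$.

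The $\prec$-least tour is a ground state and is $k$-optimal for every $k$. A *strict local minimum* is a tour that is shorter than every other tour within $k$ exchanges. It too is $k$-optimal. For symmetric distances and $k<n$, the same holds for strict minima under the usual undirected $k$-opt moves, since these include the directed ones.

### B. Enrichment

Following [1], the enrichment of a set $X'\subseteq X$ is

$$
\frac{|\alpha^{-1}(X')|/|Y|}{|X'|/|X|}.
$$

The TSP encoding of [1] has $Y=\{1,\dots,n\}^n$. It decodes $y$ to an ordering of the cities along which $y$ is nondecreasing. A given ordering is compatible with only $\binom{2n-1}{n}$ words. By Stirling's formula, this encoding enriches no set by more than

$$
n!\binom{2n-1}{n}n^{-n}\le(4/e)^n .
$$

Our main result goes beyond the exponential scale.

**Theorem 1.** *There is an absolute constant $c$ with the following property. For every instance and every $1\le k\le n$ there is an encoding $\alpha_k:\{0,1\}^{\ell}\to X$ with*

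$$
\ell\le c\,n\Big(\frac{\log n}{k}+\log\log n\Big)
$$

*whose image contains every $k$-optimal tour. One deterministic algorithm computes $\alpha_k(y)$ from the instance, $k$ and $y$ in polynomial time. The polynomial does not depend on $k$.*

The decoder uses the distances only to compare sums of them. The theorem therefore also holds for real distances if additions and comparisons are allowed. Taking $k=n$ gives the following.

**Corollary.** *On every instance, a uniformly random code word decodes to a ground state with probability at least $(\log n)^{-O(n)}$. If the ground state is unique up to reversal, its enrichment is at least $n!/(\log n)^{O(n)}=(n!)^{1-o(1)}$.*

Uniqueness holds almost surely for the random instances of [1]. No encoding can enrich by more than $(n-1)!$, so the exponent $1$ is best possible.

### C. Neighborhoods and local minima

Theorem 1 also limits the ruggedness of the direct landscape, since there are no more local minima than code words. The resulting bound is sharp.

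**Theorem 2.** *Let $\Lambda(n,k)$ be the largest number of strict local minima under $k$-opt in an instance with $n$ cities. For all sufficiently large $n$, and uniformly for $2\le k\le\log n/\log\log n$,*

$$
\log\Lambda(n,k)=\Theta\Big(\frac{n\log n}{k}\Big).
$$

*This holds for symmetric as well as asymmetric instances.*

In this range, therefore, no encoding that retains all local minima can improve the worst-case length in Theorem 1 by more than a constant factor, whatever its decoding time. Strictness is needed, since with constant distances every tour is a weak minimum.

### D. The encoding

A code word lists the cities at widely spaced positions of the tour. The decoder then finds their successors, the successors of those, and so on. In each round it knows a list $A$ of cities in tour order, and it keeps a set $C$ of candidate arcs leaving $A$.

If $C$ is large, it contains many short cycles that alternate between tails and heads. The arcs of such a cycle form two matchings on the same endpoints, and one would like to exclude the longer matching. The difficulty is that exchanging it for the shorter one may break the tour into subtours.

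We avoid this by using cycles whose tails come in groups of four, visited in the order $2,4,1,3$ or its reverse, together with one additional tail. For these cycles the exchange yields a single tour in both directions. The longer matching can then never lie in a local minimum. A few arcs of the tour, supplied by the code word, turn these exclusions of sets into exclusions of many single arcs.

### E. Conclusion

Encodings with polynomial decoding time can remove all but a vanishing fraction of the entropy of the TSP while retaining its ground state. If all $k$-opt minima are to be retained, the fraction that must remain in the worst case is of order $1/k$, in the range of Theorem 2.

These results concern the TSP only. They describe the density of states and make no claim about adaptive walks on the encoded landscape. The degree of our polynomial is in the thousands, so the decoder is not a practical heuristic. Whether $O(n)$ bits suffice for the ground state, as asked in [3, 4], remains open.

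## Methods

### Conventions

Put $h=\lceil\log n\rceil$. All implied constants are absolute. We assume that $n$ exceeds a sufficiently large constant, since smaller instances can be encoded directly.

Call a matrix *substochastic* if it is nonnegative and all its row and column sums are at most 1. We use three standard facts.

1. Multiplying a nonnegative matrix by substochastic matrices does not increase its largest entry.
2. A nonnegative matrix with row sums at most $a$ and column sums at most $b$ has operator norm at most $\sqrt{ab}$ (Schur's test).
3. Let $T$ be positive semidefinite, let $W_1,W_2,W_3$ have operator norm at most 1, and let $S=W_1T^aW_2T^bW_3$ with $a+b=g\ge1$. Hölder's inequality for Schatten norms bounds the trace norm and the Frobenius norm of $S$:

$$
\|S\|_1\le\operatorname{tr}T^{g},\qquad \|S\|_2^2\le\operatorname{tr}T^{2g}. \tag{1}
$$

### Decoding in rounds

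Let $\Delta_0=\max\{n^{2000/k},h^{2000}\}$.

**Proposition 3.** *There is a polynomial-time algorithm that takes a list $A$ of distinct cities and a set $S$ of arcs, the hint, and returns a set $C$ of at most $n\Delta_0$ arcs, with the following property. Let $\pi$ be a $k$-optimal tour that visits $A$ in the listed cyclic order, and let $M$ be its set of arcs leaving $A$. Then $M\subseteq C$ for some hint with $|S|\le n/h^2$.*

*Proof of Theorem 1.* Let $s=\min\{k,h\}$, and number the positions of a $k$-optimal tour $0,\dots,n-1$. The code word first lists the cities at positions $0,s,2s,\dots$. This costs $\lceil n/s\rceil h=O(n\log n/k+n)$ bits.

In round $t=0,\dots,s-2$, let $A$ list the cities at positions congruent to $t$ modulo $s$, omitting position $n-1$. The decoder already knows this list. The code word supplies a hint and then selects one arc of $C$ for each city in $A$. By the inequality of arithmetic and geometric means, the number of selections is at most

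$$
(n\Delta_0/|A|)^{|A|}\le(s\Delta_0)^{\lceil n/s\rceil}.
$$

A selection is written as one integer in mixed radix.

Over all rounds, the hints cost $O(n)$ bits and the selections cost $O(n\log(s\Delta_0))$ bits. This gives the stated length. All fields are padded to fixed lengths, and a word that does not describe a tour is mapped to a fixed tour. ∎

We prove Proposition 3 by shrinking $C$ repeatedly. For the next three subsections, fix $A$ and a set $C$ of $n\Delta$ arcs leaving $A$, where $\Delta_0<\Delta\le n$. Define

$$
D=\lfloor\Delta^{1/3}\rfloor,\quad
B=\Big\lfloor\frac{\Delta}{4000h}\Big\rfloor,\quad
P=\lceil\Delta^{7/6}\rceil,\quad
G=\Big\lceil\frac{200\log n}{\log\Delta}\Big\rceil,\quad
r=8G+1 .
$$

Then

$$
r\le\frac{1609\log n}{\log\Delta}\le\min\{k,h\},\qquad h\le\Delta^{1/2000}. \tag{2}
$$

### Exchanges that preserve the tour

**Bundles.** Place the cities of $A$, in order, on the leaves of a complete binary tree of height $h$. Each node then represents an interval of $A$.

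For each head $b$, process the inner nodes from the bottom up. As long as both children of the current node contain the tails of at least $D$ unused arcs of $C$ into $b$, take $D$ such arcs from each child. These $2D$ arcs form a *bundle* with this head and this node.

Once a node is processed, one of its children has fewer than $D$ unused arcs into $b$. By induction, a node of height $t$ is left with at most $(t+1)D$ of them. Hence at most $h$ bundles have a given head and a given node. Also, at most $n(h+1)D\le|C|/2$ arcs remain unused.

Keep only the bundles at the height that has the most bundles. Their nodes are equal or disjoint, and they contain at least $|C|/(2h)$ arcs.

**States and blocks.** In each bundle, pair the $D$ arcs from the left child with the $D$ arcs from the right child. Each pair is a *state*. It has a left arc, a right arc, a head and a node. The set $\Omega$ of states satisfies

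$$
|C|/(4h)\le|\Omega|\le n^2 .
$$

Group the states in three ways: by head, by the tail of the left arc, and by the tail of the right arc. Cut each group into *blocks* of exactly $B$ states, leaving fewer than $B$ over. In each of the three groupings, at most $nB\le|\Omega|/1000$ states lie in no block.

Let $H,L,R$ be the corresponding matrices on $\Omega$. Their entry is $1/B$ for two states in a common block and $0$ otherwise. Let $Q$ have entry $1/D$ for two states in a common bundle and $0$ otherwise. All four matrices are substochastic orthogonal projections. A *move* of type $H,L,R$ or $Q$ is a pair of states whose entry is nonzero.

A tail and a head determine at most one arc, and an arc belongs to at most one state. Since $B\ge D$, it follows that

$$
\text{all entries of } LQ,\ RQ,\ LH,\ RH \text{ and their transposes are at most } \frac1{BD}. \tag{3}
$$

**Circuits.** A *cluster* is a sequence of states $\omega_1,\dots,\omega_8$ joined by moves of types

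$$
L,\ Q,\ R,\ Q,\ L,\ Q,\ R
$$

and subject to the order conditions below. The two states of an $L$-move *carry* their left arcs, and those of an $R$-move carry their right arcs. Call the tails of these four moves, in order of appearance, $t_2,t_4,t_1,t_3$. The *order conditions* are $t_1<t_2$ and $t_3<t_4$, in the order of $A$. All eight states have the same node, and left tails precede right tails. Hence $t_1<t_2<t_3<t_4$.

A *circuit* is a cyclic sequence of $2G+1$ *units*, with consecutive units joined by $H$-moves. The first unit is a single $L$-move, called the *open move*. It is followed by $G$ *pairs*, each consisting of a cluster and then a reversed cluster. The circuit is *proper* if its units have distinct nodes.

The $2r$ arcs carried by a circuit form a closed walk, in which consecutive arcs alternately share a tail and a head. The arcs at odd positions form one *side*, and those at even positions form the other. In a proper circuit, each side has one arc from each of $r$ distinct tails, and the two sides have the same list of heads.

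If this list contains a repetition, *designate* the odd side. Otherwise the two sides are different, and we designate the one that is larger under $\prec$.

**Lemma 4.** *A $k$-optimal tour that visits $A$ in the listed cyclic order does not contain the designated side of any proper circuit.*

*Proof.* A tour has no repeated heads. So let the sides be $F'\prec F$, and suppose that $F\subseteq\pi$. Since $r\le k$, it suffices to show that $(\pi\setminus F)\cup F'$ is a tour.

Orient the closed walk so that each tail is entered along $F$ and left along $F'$. Let $\sigma(t)$ be the tail that follows $t$ in this walk. Let $t^+$ be the first of the $r$ tails that follows $t$ along $\pi$. After the exchange, a traveler at $t$ goes to the $\pi$-successor of $\sigma(t)$ and follows $\pi$ to $\sigma(t)^+$. We must show that $t\mapsto\sigma(t)^+$ is a single cycle.

Consider a cluster, and let $v$ and $u$ be the tails just before and just after it in the closed walk. Its node contains no other tail of the circuit, so $t_i^+=t_{i+1}$ for $i=1,2,3$. The map acts as follows.

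| Order in the closed walk | Route along $\pi$ | Route along the closed walk |
|---|---|---|
| $t_2,t_4,t_1,t_3$ | $t_1\mapsto t_4\mapsto t_2\mapsto t_4^+$ | $v\mapsto t_3\mapsto u^+$ |
| $t_3,t_1,t_4,t_2$ | $t_1\mapsto t_4^+$ | $v\mapsto t_4\mapsto t_3\mapsto t_2\mapsto u^+$ |

In each row, the two routes together visit each of the four tails once.

Start at the tail $t_0$ of the open move. The traveler takes the second route through every cluster, in the order of the closed walk, and arrives at $t_0^+$. From there the traveler takes the first route through every cluster, in the order of $\pi$, and returns to $t_0$. All $r$ tails have been visited. ∎

### Abundance of circuits

The next lemma is a balanced supersaturation statement, in the sense introduced for even cycles by Morris and Saxton [13]. Step 4 of its proof adapts a Cauchy–Schwarz argument of Janzer [14].

**Lemma 5.** *Let $\mathcal F$ be a family of nonempty subsets of $C$ with at most $|\Omega|/1000$ singletons. Suppose that, for every $j\ge2$, each arc lies in at most $P^{j-1}$ members of size $j$. Then there is a proper circuit neither of whose sides contains a member of $\mathcal F$.*

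*Proof.* Call an arc *forbidden* if it forms a singleton of $\mathcal F$. The *weight* of a cluster or circuit is the product of the matrix entries of its moves, or zero if it carries a forbidden arc.

Let $U(\omega,\omega')$ be the total weight of the clusters from $\omega$ to $\omega'$. Let $O$ be obtained from $L$ by setting to zero the rows and columns of states whose left arc is forbidden. Put

$$
T=HUHU^{\mathsf T}H,\qquad N=G+1 .
$$

The matrices $T$ and $O$ are substochastic and positive semidefinite. The total weight of all circuits is $\operatorname{tr}(OT^G)$.

Splitting off the first move of a cluster gives $U=OU'$ with $U'$ substochastic. Thus $T\preceq HO^2H\preceq HOH$ in the semidefinite order, and

$$
\operatorname{tr}(OT^G)\ge\operatorname{tr}T^N . \tag{4}
$$

We shall delete some head blocks, which only removes circuits and leaves (4) valid. We then show that the circuits violating the lemma have weight less than $\operatorname{tr}T^N$.

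**Step 1: $T$ has a large eigenvalue.** Start at a uniformly random state and make the seven moves of a cluster at random. For this experiment, treat a state outside all blocks as a block by itself. Each of the eight states is then uniformly distributed.

Given the block of the first $R$-move, the tails $t_2$ and $t_1$ are independent and identically distributed, and no value has probability above $1/D$. Therefore

$$
\Pr(t_2>t_1\mid\omega_4,\omega_5)\ge\tfrac14
$$

except with probability at most $1/4+1/D$. The same holds for $\Pr(t_3<t_4\mid\omega_4,\omega_5)$, using the block of the second $L$-move. Given $\omega_4,\omega_5$, the two events are independent. Both order conditions thus hold with probability at least

$$
\frac1{16}\Big(\frac12-\frac2D\Big)\ge\frac1{40}.
$$

An $L$- or $R$-move uses a state outside the blocks with probability at most $4/1000$. A forbidden arc is carried with probability at most $8/1000$. Suppose also that head blocks with a total of at most $|\Omega|/1000$ states have been deleted. Then $\omega_1$ or $\omega_8$ lies in no head block with probability at most $4/1000$.

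The entries of $HUH$ therefore sum to at least $|\Omega|/200$. Since $T=(HUH)(HUH)^{\mathsf T}$, it has an eigenvalue of at least $\varepsilon=1/40000$.

**Step 2: flattening the diagonal.** Let $m_g$ be the largest entry of $T^g$, with the convention $T^0=H$. It is attained on the diagonal. As long as Step 1 applies,

$$
m_N\ge\varepsilon^N/n^2\ge2^{-18h}. \tag{5}
$$

We delete head blocks until

$$
|\Omega|\,m_N\le40000\,h\operatorname{tr}T^N . \tag{6}
$$

The diagonal of $T^N$ is constant on each head block. If (6) fails, delete every head block on which it exceeds $m_N/2$. This affects fewer than $|\Omega|/(20000h)$ states. No entry increases, so $m_N$ is at least halved.

Step 1 applies throughout the first $20h$ repetitions. By (5), the process stops before that many have been made. From now on, $H$ and $T$ denote the final matrices.

By the spectral theorem, each diagonal entry of $T^g$ is log-convex in $g$, and hence so is $m_g$. We have $m_0=1/B$, and $m_1\le1/(BD)$ by (3). Define $x\le1$ by $m_N=x^N/B$. From (5) and $\Delta^N\ge n^{200}$,

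$$
1/x=O(\Delta^{1/100}).
$$

Interpolating between $0$ and $N$, and between $1$ and $N$, gives

$$
m_g\le\frac{x^g}{B}\quad(0\le g\le N),\qquad
m_g\le\frac{\beta(g)}{B}\quad(1\le g\le N), \tag{7}
$$

where $\beta(g)=D^{g/N-1}x^{g-1}$. Note also that $1/D\le\beta(0)$.

**Step 3: circuits that contain a member of $\mathcal F$.** Fix $j\ge2$ positions on one side. We bound the weight of the circuits whose arcs at these positions form a member of $\mathcal F$ of size $j$.

The positions cut the circuit into $j$ segments, each with at least two moves. Drop the order conditions in the clusters that contain a chosen position. The weight then factors over the segments. Let $S_1,\dots,S_j$ be their weight matrices in cyclic order, where $S_j$ contains the open move.

Let $g_i$ be the number of pairs in segment $i$ that contain no chosen position. Each such pair contributes a factor $T$, and

$$
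G-j\le\sum_i g_i\le G .
$$

For $i<j$ these factors are consecutive. By (3) and (7), all entries of $S_i$ are then at most $\beta(g_i)/B$.

Define $\Gamma(\omega,\omega')$ as the sum of $\prod_{i<j}S_i(\omega^i,\omega^{i+1})$ over all tuples $\omega=\omega^1,\dots,\omega^j=\omega'$ that carry the $j$ arcs of a member of $\mathcal F$. The weight in question is at most $\operatorname{tr}(\Gamma S_j)$. By the hypothesis on $\mathcal F$, all row and column sums of $\Gamma$ are at most

$$
\kappa=(j-1)!\,P^{j-1}\prod_{i<j}\frac{\beta(g_i)}B .
$$

We claim that

$$
\operatorname{tr}(\Gamma S_j)\le\kappa\,|\Omega|\,\beta(g_j)/B .
$$

If $g_j=0$, this follows from the entrywise bound (3) on $S_j$. If $g_j\ge1$, the factors $T$ in $S_j$ form at most two runs. Schur's test and (1) then give $\operatorname{tr}(\Gamma S_j)\le\kappa\operatorname{tr}T^{g_j}\le\kappa|\Omega|m_{g_j}$, and (7) applies.

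Since $\prod_{i\le j}\beta(g_i)\le D^{1-j}x^{N-1-2j}$, the weight is at most

$$
|\Omega|\,m_N\,(j-1)!\Big(\frac P{BD}\Big)^{j-1}x^{-2j-1}.
$$

There are $2\binom rj$ choices of positions. We also have $r\le h$ and $P/(BD)=O(h\Delta^{-1/6})$. Summing over the positions and over $j\ge2$ gives at most

$$
|\Omega|\,m_N\cdot2r\,x^{-3}\sum_{j\ge2}\Big(\frac{rP}{BDx^2}\Big)^{j-1}
=O\big(h^4\Delta^{-1/6+5/100}\big)\operatorname{tr}T^N ,
$$

where we used (6). By (2), this is $o(\operatorname{tr}T^N)$.

**Step 4: circuits that are not proper.** Fix two units. We bound the weight of the circuits in which they have the same node.

One of the two, the *later* unit, lies at most $G$ units after the other. Let $(\omega,\omega')$ be the $H$-move entering the later unit. Let $z$ be the first state of the $G$ units preceding that move. Let $S_1(z,\omega)$ be the weight matrix of these $G$ units, and let $S_2(\omega',z)$ be that of the rest of the circuit.

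Let $\varphi_{z,\omega}(J)$ be the fraction of $S_1(z,\omega)$ in which the earlier unit has node $J$, taken as zero if $S_1(z,\omega)=0$. The weight in question is

$$
\sum_{z,\omega,\omega'}S_1(z,\omega)\,\Gamma_z(\omega,\omega')\,S_2(\omega',z),
\qquad
\Gamma_z(\omega,\omega')=H(\omega,\omega')\,\varphi_{z,\omega}(\text{node of }\omega').
$$

A head block contains at most $hD$ states with any given node. Thus $\Gamma_z$ has row sums at most $hD/B$ and column sums at most 1. By Schur's test and Cauchy–Schwarz, the weight is at most

$$
\sqrt{hD/B}\,\|S_1\|_2\|S_2\|_2 .
$$

Each of $S_1,S_2$ spans at least $G$ consecutive units. Set aside the two end units, the open move and at most two unpaired clusters. There remain at least $g=\lceil(G-5)/2\rceil$ factors $T$, in at most two runs. By (1) and (7),

$$
\|S_i\|_2^2\le\operatorname{tr}T^{2g}\le|\Omega|\,m_N\,x^{-6}.
$$

There are at most $h^2$ choices of two units, and $\sqrt{hD/B}=O(h\Delta^{-1/3})$. By (6), the circuits that are not proper have total weight

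$$
O\big(h^4\Delta^{-1/3+6/100}\big)\operatorname{tr}T^N=o(\operatorname{tr}T^N).
$$

By (4), some circuit of positive weight is counted in neither Step 3 nor Step 4. It is proper, it carries no forbidden arc, and its sides contain no larger member of $\mathcal F$. ∎

### From excluded sets to excluded arcs

The following procedure and its analysis are those of the container lemma of Campos and Samotij [12]. We include the proof because we need the running time.

**Lemma 6.** *Let $\mathcal E$ be a family of $r$-element subsets of $C$, none contained in an unknown set $M$, and let $P\ge4r$. There is a deterministic procedure that asks questions "is $Z\subseteq M$?" with $|Z|<r$ and receives at most $8r|C|/P$ positive answers. It runs in time polynomial in $|C|$, $|\mathcal E|$, $2^r$ and $\log P$. It returns a family $\mathcal F$ of nonempty sets such that:*

- *(a) no member of $\mathcal F$ is contained in $M$;*
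- *(b) every member of $\mathcal E$ contains a member of $\mathcal F$;*
- *(c) for $j\ge2$, each arc lies in at most $P^{j-1}$ members of size $j$.*

*The running time, (b) and (c) hold even if the answers are incorrect.*

*Proof.* Put $\tau=1/(4r)$ and start with $\mathcal F=\mathcal E$. For a nonempty set $Z$ and $|Z|<j\le r$, let

$$
\lambda_j(Z)=P^{|Z|-j}\,\big|\{F\in\mathcal F:\ |F|=j,\ F\supset Z\}\big| .
$$

While some $\lambda_j(Z)\ge\tau$, take the least such $j$ and an inclusion-maximal such $Z$, breaking ties by a fixed rule. Ask whether $Z\subseteq M$.

- If the answer is no, put $\mathcal N=\{Z\}$.
- If the answer is yes, put $\mathcal N=\{F\setminus Z:\ F\in\mathcal F,\ |F|=j,\ F\supset Z\}$.

Remove from $\mathcal F$ all sets that contain a member of $\mathcal N$, and then add $\mathcal N$.

Each step preserves (a) and (b). The new sets have equal size and are proper subsets of old members, so $\mathcal F$ remains an antichain. The sum of the sizes of its members decreases, so there are at most $r|\mathcal E|$ steps. Each step inspects at most $2^r$ subsets of each member. At termination, $\lambda_j(\{e\})<\tau$ for every arc $e$, which gives (c).

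Throughout the procedure, $\lambda_t(Z')\le2\tau$ for all $t<r$ and all $Z'$. Indeed, a step adds sets of one size $t<j$, and before that step $\lambda_t(Z')<\tau$ by the minimality of $j$. A negative answer increases $\lambda_t(Z')$ by at most $1/P\le\tau$. A positive answer increases it only if $Z'$ is disjoint from $Z$. The increase is then $\lambda_j(Z\cup Z')$, which is less than $\tau$ by the maximality of $Z$.

Consider the potential

$$
\Phi=\sum_{F\in\mathcal F,\ |F|<r}P^{-|F|}.
$$

Initially $\Phi=0$. The members containing a given arc contribute at most $1/P$: either the arc forms a singleton and lies in no other member, or the bound on $\lambda_t$ applies. Hence $\Phi\le|C|/P$ always.

A new set $F$ adds $P^{-|F|}$ to $\Phi$. The removal of its supersets subtracts at most $2\tau rP^{-|F|}=P^{-|F|}/2$. So $\Phi$ never decreases, and a positive answer increases it by at least $\lambda_j(Z)/2\ge1/(8r)$. This bounds the number of positive answers. ∎

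*Proof of Proposition 3.* Start with all arcs leaving $A$ as $C$. While $|C|>n\Delta_0$, construct the bundles and blocks by a fixed rule, and let $\mathcal E$ be the family of designated sides of proper circuits. Each move has at most $\Delta$ choices. By (2), there are at most $n^2\Delta^{2r}=n^{O(1)}$ circuits, and $2^r\le2n$. Thus $\mathcal E$ can be listed and Lemma 6 can be run in polynomial time.

By Lemma 4, no member of $\mathcal E$ is contained in $M$. By (b), (c) and Lemma 5, the returned family has more than $|\Omega|/1000\ge|C|/(4000h)$ singletons. Delete these arcs from $C$. By (a), none of them is in $M$ if the answers are correct. Whatever the answers, the loop ends after $O(h^2)$ repetitions.

Let $S\subseteq M$ be the union of all sets that receive a positive answer when the answers are correct. Each repetition contributes at most $8r^2|C|/P\le8h^2n\Delta_0^{-1/6}$ arcs, so $|S|\le n/h^2$. The decoder answers "is $Z\subseteq M$?" by testing whether $Z\subseteq S$. With this hint it reproduces every correct answer, so the final set $C$ contains $M$. ∎

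### Instances with many local minima

*Proof of Theorem 2.* The upper bound follows from Theorem 1, because $\log\log n\le\log n/k$ in the stated range.

For the lower bound, include each undirected edge independently with probability $q=n^{1/k}/(4n)$. Give included edges length 0 and all others length 1. Fix an undirected tour $\pi$ and condition on the inclusion of all its edges.

Suppose that another tour of length 0 differs from $\pi$ in at most $k$ edges. The symmetric difference of the two tours splits into closed trails that alternate between old and new edges. So there is such a trail with $j\le k$ new edges, all of them included.

A possible trail is determined by the sequence of its $j$ old edges and their directions. There are thus at most $(2n)^j$ possible trails, and each has all its new edges included with probability $q^j$. Harris's inequality [15] states that decreasing events in a product space are positively correlated. It bounds the probability that no such trail exists from below by

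$$
\prod_{j\le k}(1-q^j)^{(2n)^j}\ge\exp\Big(-2\sum_{j\le k}(2nq)^j\Big)\ge e^{-2n}.
$$

The last step uses $2nq=n^{1/k}/2\ge2$.

In that event $\pi$ is a strict local minimum, under both undirected and directed $k$-opt. The expected number of strict local minima is therefore at least

$$
\tfrac12(n-1)!\,q^ne^{-2n}=n^{n/k}\,2^{-O(n)},
$$

and some symmetric instance has at least this many. Since $\log n/k\ge\log\log n\to\infty$, the lower bound follows. ∎
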